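\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}

\title[A short proof of uniqueness beyond specification]{A short proof of uniqueness of equilibrium states beyond specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

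\begin{document}

\begin{abstract}
Climenhaga and Thompson proved that a continuous potential on a shift space has a unique equilibrium state when specification and the Bowen property hold on suitable collections of good words and the obstructions satisfy a summability condition. We give a short proof of their theorem, including the weak Gibbs property and the equidistribution of periodic orbits. A differential inequality for a generating function shows that every equilibrium state satisfies the lower Gibbs bound, and the other conclusions then follow from the ergodic theorem. The proof does not construct a measure, and it needs neither a mixing estimate nor a preliminary uniform upper bound on partition sums.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{equilibrium states} of a continuous potential $\ph$ on a shift space $(X,\sigma)$ are the invariant probability measures at which $h(\mu)+\int\ph\,d\mu$ is largest. Such measures always exist, and the question is whether there can be more than one.

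Bowen \cite{Bo} showed that there cannot if $X$ has specification and $\ph$ has what is now called the Bowen property. Building on \cite{CT12}, Climenhaga and Thompson \cite{CT13} weakened both hypotheses. They split each word into a prefix, a good core and a suffix, and ask that the prefixes and suffixes have finite total weight. Their main theorem gives uniqueness, a weak Gibbs property, and equidistribution of weighted periodic orbits. We give a new proof of all three conclusions, which are stated in Theorem~\ref{thm:main} below. For uniqueness alone, the proof uses very little of the specification hypothesis, and it yields the following.

\begin{thma}\label{thm:triples}
Let $X$ be a shift space on a finite alphabet whose language has a decomposition $\CCC^p\GGG\CCC^s$, and let $\ph\in C(X)$. Suppose that $\GGG$ joins triples (Definition~\ref{def:spec}), that $\ph$ has the Bowen property on $\GGG$ (Definition~\ref{def:bowen}), and that $\CCC^p$ and $\CCC^s$ satisfy \eqref{eqn:sum}. Then $\ph$ has a unique equilibrium state.
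\end{thma}

The proof in \cite{CT13} follows Bowen's scheme, surveyed in \cite{CT21}, and has four stages. One first bounds the partition sums uniformly. One then builds a measure from weighted orbit segments and proves Gibbs estimates for it. A partial mixing estimate, extended from cylinders to measurable sets, shows that this measure is ergodic. Finally, an entropy estimate for sets of positive measure excludes any singular equilibrium state. A further entropy argument handles the periodic orbits. Pacifico, Yang and Yang \cite{PYY} showed within this scheme that, given a pressure gap, specification is needed only for the cores; for measures of maximal entropy on shifts, see also the observation of Climenhaga recorded in \cite{GPR}. The recent work of Climenhaga, Thompson and Wang \cite{CTW} on non-compact flows obtains ergodicity and uniqueness from Birkhoff generic points, while keeping the first two stages.

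The closest earlier approach that avoids building a measure is that of Pavlov \cite{Pav}, which has an antecedent in a note of Climenhaga \cite{Cl}. Working under different hypotheses, Pavlov takes two distinct ergodic equilibrium states, selects large collections of typical orbit segments for each using the maximal ergodic theorem, and glues them so as to violate an upper bound on partition sums. This proves uniqueness, but does not give the Gibbs bounds.

We begin instead with the lower Gibbs bound, and prove it for an \emph{arbitrary} equilibrium state $\nu$. Fix a good word $w$, and let $F(r)$ be the sum of the normalised weights $\lambda(z)$ of all words $z$, with a penalty of $e^{-r}$ for each occurrence of $w$ in $z$. Jensen's inequality shows that $F(r)$ is at least about $1/(r\nu[w])$. Gluing a good word to each side of $w$ shows that $-F'\gtrsim\lambda(w)F^2$, so $F(r)$ is at most a constant times $1/(r\lambda(w))$. Hence $\nu[w]\gtrsim\lambda(w)$. This is the only delicate point. It gives the uniform bound on partition sums at once, and it transfers the ergodic theorem from $\nu$ to the weights $\lambda$. Uniqueness, the upper Gibbs bound and the statement on periodic orbits each follow from the resulting law of large numbers in a few lines.

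Several ingredients have earlier sources. The use of a lower Gibbs bound to force uniqueness goes back to Adler and Weiss (see \cite{We} and \cite[\S3]{CT21}), and the summation over prefixes and suffixes is that of \cite{CT12,CT13}. Identities and inequalities valid for every equilibrium state, or every measure of maximal entropy, were obtained by modifying configurations locally in \cite{LR,GP}. Integrating a quadratic differential inequality to control the blow-up of a generating function is a standard device in percolation and for self-avoiding walks \cite{AN,MS}. We have not seen it used to prove a Gibbs property.

Definitions and the full statement are in \S\ref{sec:results}. The proofs are in \S\ref{sec:proof}, and rely only on the textbook facts listed in \S\ref{sec:notation}.

\section{Definitions and statement of result}\label{sec:results}

\subsection{Notation and general definitions}\label{sec:notation}

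Let $A$ be a finite alphabet, and let $X$ be a non-empty subshift of $A^\NN$ or $A^\ZZ$, with shift map $\sigma$. Its \emph{language} $\LLL$ consists of the finite words occurring in points of $X$, including the empty word. We write $|w|$ for the length of $w$, and $\DDD_n$ for the set of words of length $n$ in a collection $\DDD\subset\LLL$. For $\ph\in C(X)$ and $w\in\LLL_n$, put
\[
[w]=\{x\in X\mid x_1\cdots x_n=w\},\qquad
S_n\ph=\sum_{j=0}^{n-1}\ph\circ\sigma^j,\qquad
\ph_n(w)=\sup_{[w]}S_n\ph .
\]
We keep these conventions for two-sided shifts, so the Birkhoff sum always runs along the block prescribed by $w$. The location of this block has no effect on $\nu[w]$ when $\nu$ is invariant. Let $\|\ph\|=\sup|\ph|$ and $\Per_n=\{x\in X\mid\sigma^nx=x\}$. The \emph{partition sums} and the \emph{pressure} are
\[
\Lambda_n(\DDD,\ph)=\sum_{w\in\DDD_n}e^{\ph_n(w)},\qquad
P(\ph)=\lim_{n\to\infty}\frac1n\log\Lambda_n(\LLL,\ph).
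\]

Besides Birkhoff's ergodic theorem, we use three facts that hold for every subshift and every continuous potential; see \cite[Chapters 4, 8 and 9]{Wa}.
\begin{enumerate}[(a)]
\item Every equilibrium state $\nu$ satisfies $h(\nu)+\int\ph\,d\nu=P(\ph)$.
\item Every invariant probability measure $\nu$ satisfies
\[
nh(\nu)\le-\sum_{w\in\LLL_n}\nu[w]\log\nu[w]\quad\text{for all }n.
\]
\item The equilibrium states form a non-empty compact convex set whose extreme points are ergodic. By the Krein--Milman theorem, if only one equilibrium state is ergodic, then it is the only equilibrium state.
\end{enumerate}

\subsection{Specification properties and regularity conditions}

\begin{definition}\label{def:spec}
Let $\DDD\subset\LLL$ and let $t\ge0$ be an integer, called the \emph{gap size}. We say that $\DDD$ has \emph{(W)-specification} if, for any non-empty words $w^1,\dots,w^m\in\DDD$, there are connecting words $v^i$ of length at most $t$ such that
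\[
z=w^1v^1w^2\cdots v^{m-1}w^m\in\LLL .
\]
It has \emph{(S)-specification} if the $v^i$ can be taken of length exactly $t$, and \emph{(Per)-specification} if moreover $z$ can be chosen so that $[z]$ meets $\Per_{|z|+t}$. We say that $\DDD$ \emph{joins triples} if for all $u,w,v\in\DDD$ there are words $a,b$ of length at most $t$ with $uawbv\in\LLL$.
\end{definition}

The first three properties are from \cite{CT13}. Each of them implies the last: apply it to the non-empty members of the list $u,w,v$.

\begin{definition}\label{def:bowen}
The potential $\ph$ has the \emph{Bowen property on $\DDD$} if there is $V<\infty$ such that $|S_{|w|}\ph(x)-S_{|w|}\ph(y)|\le V$ whenever $w\in\DDD$ and $x,y\in[w]$.
\end{definition}

\subsection{Main result}

A \emph{decomposition} of $\LLL$ consists of collections $\CCC^p,\GGG,\CCC^s\subset\LLL$ such that every word of $\LLL$ has the form $pgq$ with $p\in\CCC^p$, $g\in\GGG$ and $q\in\CCC^s$. Any of the three pieces may be absent, which we express by including the empty word in each collection. For $M\ge0$, let
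\[
\GGG(M)=\{pgq\in\LLL\mid p\in\CCC^p,\ g\in\GGG,\ q\in\CCC^s,\ |p|\le M,\ |q|\le M\}.
\]
Thus $\GGG=\GGG(0)\subset\GGG(M)$.

\begin{thma}[Climenhaga--Thompson]\label{thm:main}
Let $X$ be a one-sided or two-sided subshift on a finite alphabet, and let $\ph\in C(X)$. Suppose that $\LLL$ has a decomposition $\CCC^p\GGG\CCC^s$ such that
\begin{enumerate}[\upshape(I)]
\item each $\GGG(M)$ has (W)-specification, with a gap size that may depend on $M$;
\item $\ph$ has the Bowen property on $\GGG$;
\item the prefixes and suffixes satisfy
\begin{equation}\label{eqn:sum}
\sum_{n\ge1}\Lambda_n(\CCC^p\cup\CCC^s,\ph)\,e^{-nP(\ph)}<\infty .
\end{equation}
\end{enumerate}
Then $\ph$ has a unique equilibrium state $\mu$. There are constants $K_M>0$, and a constant $K'$ independent of $M$, such that
\begin{equation}\label{eqn:gibbs}
K_M\le\frac{\mu[w]}{e^{-nP(\ph)+\ph_n(w)}}\le K'
\quad\text{for all $n$ and all }w\in\GGG(M)_n .
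\end{equation}
If each $\GGG(M)$ has (Per)-specification, then in the weak* topology
\begin{equation}\label{eqn:per}
\mu=\lim_{n\to\infty}\frac{\sum_{x\in\Per_n}e^{S_n\ph(x)}\delta_x}{\sum_{x\in\Per_n}e^{S_n\ph(x)}} .
\end{equation}
\end{thma}

\begin{remark}
The theorem in \cite[\S2.3]{CT13} assumes (S)-specification in (I), so it is contained in Theorem~\ref{thm:main}. Its authors note that (W)-specification suffices at the price of a more technical proof. Here the price is a factor $(t+1)^2$ in one count.
\end{remark}

\section{Proofs of Theorems \ref{thm:triples} and \ref{thm:main}}\label{sec:proof}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:triples}, which follow from those of Theorem~\ref{thm:main}. Any use of $\GGG(M)$ with $M>0$ comes with its own explicit hypothesis.

\subsection{Weights of words}

Subtracting a constant from $\ph$ affects neither hypotheses nor conclusions, so we assume that $P(\ph)=0$. Define the \emph{weight} of $z\in\LLL$ by $\lambda(z)=e^{\ph_{|z|}(z)}$, so that the empty word has weight $1$, and abbreviate $\Lambda_n(\DDD,\ph)$ to $\Lambda_n(\DDD)$. Write $\CCC=\CCC^p\cup\CCC^s$. By the definition of $\lambda$ and by \eqref{eqn:sum},
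\begin{equation}\label{eqn:submult}
\lambda(uv)\le\lambda(u)\lambda(v)\ \text{ for }uv\in\LLL,
\qquad\quad
Q:=\sum_{p\in\CCC}\lambda(p)\in[1,\infty).
\end{equation}
Let $V$ be the constant in the Bowen property on $\GGG$, and put $V_M=V+4M\|\ph\|$. A word of $\GGG(M)$ has at most $2M$ letters outside its core, so
\begin{equation}\label{eqn:bowen}
e^{S_{|w|}\ph(x)}\ge e^{-V_M}\lambda(w)\quad\text{for all }w\in\GGG(M)\text{ and }x\in[w].
\end{equation}

Entropy enters the proof only through the following standard inequality.

\begin{lemma}\label{lem:jensen}
If $\nu$ is an equilibrium state and $f\colon\LLL_n\to\RR$, then
\[
\log\sum_{z\in\LLL_n}\lambda(z)e^{-f(z)}\ge-\sum_{z\in\LLL_n}\nu[z]f(z).
\]
In particular, $\Lambda_n(\LLL)\ge1$.
\end{lemma}

\begin{proof}
Discard the terms with $\nu[z]=0$. By concavity of the logarithm, the left side is at least
\[
\sum_z\nu[z]\log\frac{\lambda(z)e^{-f(z)}}{\nu[z]}
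\ge n\Big(h(\nu)+\int\ph\,d\nu\Big)-\sum_z\nu[z]f(z),
\]
where we used fact (b) and $\sum_z\nu[z]\ph_n(z)\ge\int S_n\ph\,d\nu$. The term in parentheses vanishes by fact (a).
\end{proof}

For a non-empty word $w$, let $N_w(z)$ be the number of occurrences of $w$ in $z$, with overlaps allowed. Note that $N_w(z)\le|z|$.

\subsection{A Gibbs property for every equilibrium state}

\begin{proposition}\label{prop:lower}
Suppose that $\GGG(M)$ joins triples with gap size $t$, and put
\[
c=e^{-3V_M-2t\|\ph\|},\qquad K_M=c\,(t+1)^{-2}Q^{-4}.
\]
Then $\nu[w]\ge K_M\lambda(w)$ for every equilibrium state $\nu$ and every $w\in\GGG(M)$.
\end{proposition}

\begin{proof}
Since $K_M\le1$, we may assume that $w$ is non-empty. Fix $\eps\in(0,1)$, and for $r>0$ define
\[
T(z)=N_w(z)+\eps|z|,\qquad
\lambda_r(z)=\lambda(z)e^{-rT(z)},\qquad
F(r)=\sum_{z\in\LLL}\lambda_r(z).
\]
We have $\eps|z|\le T(z)\le2|z|$, and $\Lambda_n(\LLL)$ grows subexponentially because $P(\ph)=0$. So the series and its termwise derivative converge locally uniformly on $(0,\infty)$. Thus $F$ is positive and $C^1$, and
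\begin{equation}\label{eqn:deriv}
-F'(r)=\sum_{z\in\LLL}T(z)\lambda_r(z)\ge\sum_{z\in\LLL}N_w(z)\lambda_r(z).
\end{equation}

\emph{A lower bound for $F$.} Put $\alpha=\nu[w]+\eps$. Invariance of $\nu$ gives $\sum_{z\in\LLL_n}\nu[z]T(z)\le n\alpha$. Applying Lemma~\ref{lem:jensen} with $f=rT$ and summing over $n$, we get
\begin{equation}\label{eqn:Flower}
F(r)\ge\sum_{n\ge0}e^{-rn\alpha}\ge\frac1{r\alpha}.
\end{equation}

\emph{An upper bound for $F$.} Since $T(pgq)\ge T(g)$, we have $\lambda_r(pgq)\le\lambda(p)\lambda_r(g)\lambda(q)$, and the decomposition gives
\begin{equation}\label{eqn:cores}
F(r)\le Q^2\sum_{g\in\GGG}\lambda_r(g).
\end{equation}
For each pair $u,v\in\GGG$, choose a word $z=uawbv\in\LLL$ with $|a|,|b|\le t$. Evaluating $S_{|z|}\ph$ at any point of $[z]$ and applying \eqref{eqn:bowen} three times gives $\lambda(z)\ge c\,\lambda(u)\lambda(w)\lambda(v)$. An occurrence of $w$ in $z$ that lies in neither $u$ nor $v$ must meet the block $awb$, so there are at most $2|w|+2t$ of these. Hence $T(z)\le T(u)+T(v)+\ell$, where $\ell=3|w|+4t$, and so
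\[
c\,e^{-r\ell}\lambda(w)\,\lambda_r(u)\lambda_r(v)\le\lambda_r(z).
\]
The pair $(u,v)$ can be recovered from $z$, the position of the inserted copy of $w$, and the lengths of $a$ and $b$. So a given $z$ arises from at most $(t+1)^2N_w(z)$ pairs. Summing over all pairs and using \eqref{eqn:cores} and \eqref{eqn:deriv}, we obtain
\[
c\,e^{-r\ell}\lambda(w)\,Q^{-4}F(r)^2\le(t+1)^2\sum_{z\in\LLL}N_w(z)\lambda_r(z)\le-(t+1)^2F'(r).
\]
In other words, $(1/F)'(r)\ge K_M\lambda(w)e^{-r\ell}$ for all $r>0$. As $1/F$ is positive, integration gives
\begin{equation}\label{eqn:Fupper}
\frac1{F(r)}\ge K_M\lambda(w)\,re^{-r\ell}.
\end{equation}

Together, \eqref{eqn:Flower} and \eqref{eqn:Fupper} show that $\nu[w]+\eps\ge K_M\lambda(w)e^{-r\ell}$. Now let $r$ and $\eps$ tend to $0$.
\end{proof}

\subsection{Partition sums and frequencies of words}

Let $\nu$ be an equilibrium state. By \eqref{eqn:submult} and the case $M=0$ of Proposition~\ref{prop:lower}, every decomposed word $z=pgq$ satisfies
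\begin{equation}\label{eqn:dom}
\lambda(z)\le K_0^{-1}\lambda(p)\lambda(q)\,\nu[g].
\end{equation}
When $|z|$, $p$ and $q$ are fixed, the possible cores have a common length, so their measures add up to at most $1$. Summing \eqref{eqn:dom} therefore gives, for all $n$ and $M$,
\begin{equation}\label{eqn:counting}
\Lambda_n(\LLL)\le C:=K_0^{-1}Q^2,\qquad
\Lambda_n(\LLL\setminus\GGG(M))\le 2K_0^{-1}Q\sum_{p\in\CCC,\ |p|>M}\lambda(p).
\end{equation}
The same summation yields a law of large numbers for the weights.

\begin{proposition}\label{prop:lln}
If $\nu$ is an ergodic equilibrium state and $w\in\LLL$ is non-empty, then
\[
E_n(\nu,w):=\sum_{z\in\LLL_n}\lambda(z)\,\Big|\frac{N_w(z)}n-\nu[w]\Big|\to0
\quad\text{as }n\to\infty .
\]
\end{proposition}

\begin{proof}
If $z=pgq$, then an occurrence of $w$ that is not inside $g$ begins in $p$ or ends in $q$. Thus $0\le N_w(z)-N_w(g)\le|p|+|q|$, and \eqref{eqn:dom} gives
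\[
E_n(\nu,w)\le K_0^{-1}\sum_{\substack{p,q\in\CCC\\ |p|+|q|\le n}}\lambda(p)\lambda(q)\,e_n(|p|+|q|),
\]
where
\[
e_n(k)=\frac kn+\int\Big|\frac{N_w(x_1\cdots x_{n-k})}n-\nu[w]\Big|\,d\nu(x).
\]
We have $e_n(k)\le2$ for $k\le n$. For fixed $k$, the ergodic theorem for $\one_{[w]}$ shows that $e_n(k)\to0$. Since $\sum_{p,q\in\CCC}\lambda(p)\lambda(q)=Q^2<\infty$, dominated convergence finishes the proof.
\end{proof}

\subsection{Uniqueness}

Let $\nu$ and $\nu'$ be ergodic equilibrium states, and let $w\in\LLL$ be non-empty. Since $\Lambda_n(\LLL)\ge1$, the triangle inequality gives
\[
|\nu[w]-\nu'[w]|\le\sum_{z\in\LLL_n}\lambda(z)\,|\nu[w]-\nu'[w]|\le E_n(\nu,w)+E_n(\nu',w)\to0 .
\]
Hence $\nu=\nu'$. By fact (c), there is exactly one equilibrium state $\mu$, and it is ergodic. This proves Theorem~\ref{thm:triples} and the first assertion of Theorem~\ref{thm:main}.

\subsection{The upper Gibbs bound}

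Let $w\in\LLL$ be non-empty. Cutting each word at each occurrence of $w$, and using \eqref{eqn:submult} and \eqref{eqn:counting}, we find that
\[
\sum_{z\in\LLL_n}\lambda(z)N_w(z)\le\sum_{i+j=n-|w|}\Lambda_i(\LLL)\,\lambda(w)\,\Lambda_j(\LLL)\le nC^2\lambda(w).
\]
Therefore
\[
\mu[w]\le\mu[w]\Lambda_n(\LLL)\le C^2\lambda(w)+E_n(\mu,w).
\]
Letting $n\to\infty$ gives the upper bound in \eqref{eqn:gibbs} with $K'=C^2$, for all words of $\LLL$. Under (I), the lower bound for each $M$ is Proposition~\ref{prop:lower}.

\subsection{Characterisation of $\mu$ by periodic orbits}

Suppose now that each $\GGG(M)$ has (Per)-specification. Let $\mu_n$ be the $n$th measure in \eqref{eqn:per}, and let $Z_n$ be its denominator. By \eqref{eqn:counting} and the bound $\Lambda_n(\LLL)\ge1$, we can fix $M$ such that $\Lambda_n(\GGG(M))\ge\frac12$ for all $n$. Let $t$ be the corresponding gap size. For $n>t$, the cylinders of the words in $\GGG(M)_{n-t}$ are disjoint, and each contains a point of $\Per_n$. So \eqref{eqn:bowen} gives
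\[
Z_n\ge e^{-V_M-t\|\ph\|}\Lambda_{n-t}(\GGG(M))\ge\tfrac12e^{-V_M-t\|\ph\|}=:\kappa>0 .
\]

Fix a non-empty $w\in\LLL$. The measure $\mu_n$ is invariant, so $\mu_n[w]=\frac1n\int S_n\one_{[w]}\,d\mu_n$, and $S_n\one_{[w]}(x)$ differs from $N_w(x_1\cdots x_n)$ by at most $|w|$. A point $x\in\Per_n$ is determined by the word $z=x_1\cdots x_n$, and $e^{S_n\ph(x)}\le\lambda(z)$. It follows that
\[
|\mu_n[w]-\mu[w]|\le\frac{|w|}n+\frac{E_n(\mu,w)}{\kappa}\to0 .
\]
By invariance, the same holds for all translates of $[w]$. Their indicator functions span a dense subspace of $C(X)$ as $w$ varies, so $\mu_n\to\mu$ in the weak* topology. This proves \eqref{eqn:per}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
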